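\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Convergence to steady states]{Tug-of-war and convergence to steady states for degenerate diffusive Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=|Du|^\gamma\Delta_p^Nu+H(x,Du)$, for $\gamma\ge0$ and $1<p\le\infty$, on the torus and in bounded domains. We prove that every solution converges to a steady state once a linear function of time is subtracted. No convexity of $H$ is assumed, and the steady states need not be unique. In particular, solutions of the Dirichlet problem for $u_t-\Delta_pu=|Du|^q$, with $p\geq2$ and $0<q<p-1$, converge without any symmetry assumption. The proof adapts an argument for tug-of-war games without terminal states.
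\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and previous results}
Let $\Delta_\infty^Nu=|Du|^{-2}\langle D^2u\,Du,Du\rangle$, and for $1<p<\infty$ let $\Delta_p^Nu=\Delta u+(p-2)\Delta^N_\infty u$. We consider the equation
\begin{equation}\label{eq:main}
u_t=|Du|^\gamma\Delta_p^Nu+H(x,Du),\qquad \gamma\ge0,\quad 1<p\le\infty .
\end{equation}
The diffusion is the usual $p$-Laplacian $\Delta_p$ when $\gamma=p-2$, and Aronsson's infinity Laplacian when $p=\infty$ and $\gamma=2$. For $\gamma=0$ it arises from tug-of-war games \cite{PSSW,MPR}. We ask whether there is a constant $c$ such that $u(\cdot,t)-ct$ converges as $t\to\infty$.

For other diffusions this question has a long history. First order equations converge under convexity or related conditions on $H$ (see \cite{F,NR,BS1}), but not in general \cite{BS3}. For uniformly parabolic equations, Barles and Souganidis \cite{BS2} proved convergence by applying the strong maximum principle to the difference of two solutions. Degenerate diffusions which do not depend on the gradient were treated by Cagnetti, Gomes, Mitake and Tran \cite{CGMT} and by Ley and Nguyen \cite{LN}, again under conditions of convexity type.

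These methods do not apply to \eqref{eq:main}. Two different solutions can touch, there can be many steady states, and in general no Lyapunov functional is known. Convergence is classical for the gradient flow $u_t=\Delta_pu+f(x)$. It has also been proved in cases with $H=0$, where the steady state is unique \cite{AJK,BG}. The model problem with many steady states is
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&u_t-\Delta_pu=|Du|^q&&\text{in }\Omega\times(0,\infty),\\
&u=0&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}\right.
\end{equation}
with $p\ge2$ and $0<q<p-1$. Its solutions were shown to converge on an interval by Lauren\c{c}ot \cite{L} for $p=2$ and by Stinner \cite{S} for $p>2$. Barles, Lauren\c{c}ot and Stinner \cite{BLS} treated non-negative radial solutions in a ball. As far as we know the general case has remained open, even for $p=2$, and so has the case of the infinity Laplacian with a sign-changing source $H=f(x)$. We settle both here.

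Our approach comes from a discrete problem with the same difficulties. Antunovi\'c, Peres, Sheffield and Somersille \cite{APSS} studied the values $u_n$ of tug-of-war with no terminal states, which satisfy
\[
u_{n+1}(x)=\tfrac12\Big(\min_{y\sim x}u_n(y)+\max_{y\sim x}u_n(y)\Big)+f(x)
\]
on a graph with loops. They obtain the growth rate of $u_n$, the \emph{long term advantage}, by subadditivity, and normalize it to be zero. Then they look at a vertex where the increment in time takes its largest value $M$. One step earlier, the increment must also be largest at the neighbor where the value is smallest. Because of the loop, this neighbor is no higher than the vertex itself. So the value can be made to drop by $M$ at each step backwards in time, and boundedness forces $M=0$.

We follow the same plan. Among the points of fastest increase we favor the low ones, and we show that the descent cannot stop. The obstacle is that a diffusion has no loops, since it leaves a local minimum at once. Our substitute is a penalization which depends on both the value and the gradient of the solution. We also borrow three devices from the theory of viscosity solutions: multiplying one of two solutions by $1+\eta$ to get asymptotic monotonicity \cite{BS1}, exploiting ellipticity in the gradient direction through a nonlinear function of the unknown \cite{BB}, and concave moduli of continuity \cite{IL}.

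Section \ref{sec:advantage} constructs the long term advantage and reduces convergence to a statement about solutions defined for all times. Section \ref{sec:increase} sets up the proof of that statement, which is completed in Section \ref{sec:infinite} for $p=\infty$ and in Section \ref{sec:finite} for $p<\infty$. Section \ref{sec:discussion} contains examples.

\subsection{Setting and notation}
Throughout, $\Omega$ is either the torus $\T^n$ or a bounded domain in $\R^n$ with a uniform exterior ball condition. Functions on $\T^n$ are viewed as periodic functions on $\R^n$, and in this case $\partial\Omega=\emptyset$. For $\xi\neq0$ and $e=\xi/|\xi|$, let $A(\xi)=I+(p-2)e\otimes e$ if $p<\infty$ and $A(\xi)=e\otimes e$ if $p=\infty$. Set
\[
F(\xi,X)=|\xi|^\gamma\tr(A(\xi)X).
\]
Note that $A(\xi)\ge\mu\, e\otimes e$, where $\mu=\min\{1,p-1\}$. We write $F^*$ and $F_*$ for the upper and lower semicontinuous envelopes of $F$.

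\begin{definition}
An upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{eq:main} if $\varphi_t\le F^*(D\varphi,D^2\varphi)+H(x,D\varphi)$ at every interior point where $u-\varphi$ has a local maximum and $\varphi$ is smooth. \emph{Supersolutions} are defined symmetrically, using $F_*$, and a \emph{solution} is both. A \emph{steady state} is a solution which does not depend on $t$.
\end{definition}

We assume that $H\colon\overline\Omega\times\R^n\to\R$ is continuous and that, for some $L>0$ and $\nu\in(0,1]$:
\begin{itemize}
\item[(H1)] $|H(x,\xi)-H(y,\xi)|\le L(1+|\xi|)|x-y|$;
\item[(H2)] for each $R$ there is $C_R$ such that $|H(x,\xi)-H(x,\zeta)|\le C_Rr^{\nu-1}|\xi-\zeta|$ whenever $0<r\le|\xi|,|\zeta|\le R$.
\end{itemize}
Condition (H2) holds if $H$ is locally Lipschitz, and also for $H=|\xi|^q$ with any $q>0$. For the Dirichlet problem we add
\begin{itemize}
\item[(H3)] $|H(x,\xi)|\le L(1+|\xi|)^{1+\gamma}$.
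\end{itemize}

We use three standard facts (see \cite[Sections 4, 6, 8 and 9]{CIL} and \cite{GGIS}). Locally uniform limits of solutions are solutions. Under (H1) the comparison principle holds: a subsolution which lies below a supersolution on the parabolic boundary of $\Omega\times(0,T)$ lies below it everywhere. Finally, Perron's method gives a solution between a continuous subsolution and a continuous supersolution which agree on the parabolic boundary. The same facts hold when $H$ is replaced by a bounded, uniformly continuous function of $(x,t)$.

\subsection{Statements of results}
In all the statements $\gamma\ge0$, $1<p\le\infty$, and $H$ satisfies (H1) and (H2).

\begin{theorem}\label{thm:torus}
Let $\Omega=\T^n$. There is a constant $c$ with the following property. For every $g\in C(\T^n)$, the solution $u$ of \eqref{eq:main} with $u(\cdot,0)=g$ is such that $u(\cdot,t)-ct$ converges uniformly as $t\to\infty$. The limit $v$ solves $|Dv|^\gamma\Delta_p^Nv+H(x,Dv)=c$.
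\end{theorem}

\begin{theorem}\label{thm:dirichlet}
Let $\Omega$ be a domain and assume {\rm(H3)}. For every $g\in C(\overline\Omega)$, the solution of \eqref{eq:main} which equals $g$ at time $0$, and on $\partial\Omega$ at all times, converges uniformly to a steady state.
\end{theorem}

Taking $\gamma=p-2$ and $H=|\xi|^q$ removes the symmetry and sign assumptions from \cite{BLS}.

\begin{corollary}
Let $p\ge2$ and $0<q\le p-1$. For every continuous initial condition vanishing on $\partial\Omega$, the solution of \eqref{eq:model} converges uniformly to a steady state.
\end{corollary}

Both theorems follow from the next one, which rules out periodic orbits and every other kind of recurrent motion.

\begin{theorem}\label{thm:entire}
Let $w$ be a bounded Lipschitz function on $\overline\Omega\times\R$ which solves \eqref{eq:main} in $\Omega\times\R$, and whose values on $\partial\Omega$ do not depend on $t$. Then $w$ does not depend on $t$.
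\end{theorem}

The range of $p$ is sharp, since Theorems \ref{thm:torus} and \ref{thm:entire} fail for $p=1$ (Example \ref{ex:one}).

\section{The long term advantage}\label{sec:advantage}

\begin{lemma}\label{lem:lip}
Let $g$ be a smooth function on $\R^n$. Assume that $g$ is periodic if $\Omega=\T^n$, and that {\rm(H3)} holds otherwise. Then \eqref{eq:main} has a unique solution $u$ equal to $g$ on the parabolic boundary, and $u$ is Lipschitz on $\overline\Omega\times[0,\infty)$. If $\Omega$ is a domain, then $u$ is bounded.
\end{lemma}

\begin{proof}
Let $\ell=\sqrt n$ for the torus and $\ell=\diam\Omega$ otherwise. Put $\phi(r)=\alpha(1-e^{-\beta r})$, so that $\phi''=-\beta\phi'$. For large $C$, the functions $g\pm Ct$ are a supersolution and a subsolution.

If $\Omega$ is a domain, take an exterior ball $B(z,R)$ at a boundary point and put $\psi^\pm=g\pm\phi(|x-z|-R)$. Suppose that $\phi'\ge2(1+\|g\|_{C^2(\overline\Omega)})$ on $[0,\ell]$. Then $\phi'/2\le|D\psi^+|\le3\phi'/2$, and the cosine of the angle between $D\psi^+$ and $x-z$ is at least $1/3$. By (H3),
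\[
F(D\psi^+,D^2\psi^+)+H(x,D\psi^+)\le|D\psi^+|^\gamma\phi'\,(C'-\mu\beta/9),
\]
where $C'$ does not depend on $\alpha$ or $\beta$. Choosing first $\beta$ and then $\alpha$ large makes $\psi^+$ a supersolution, and likewise $\psi^-$ a subsolution.

In both cases Perron's method gives a solution with $|u-g|\le Ct$, and in a domain also $|u-g|\le\alpha\beta\dist(x,\partial\Omega)$. Comparing $u$ with its time translates gives $|u(x,t+h)-u(x,t)|\le Ch$.

These bounds show that $|u(x,t)-u(y,t)|\le C''|x-y|$ if $t=0$ or $y\in\partial\Omega$. Now choose new constants, $\beta>L\ell/\mu$ and $\alpha$ such that $\phi'\ge\max\{1,C''\}$ on $[0,\ell]$. Suppose that, for some $\kappa,T>0$,
\[
u(x,t)-u(y,t)-\phi(|x-y|)-\kappa/(T-t)
\]
has a positive maximum over $x,y\in\overline\Omega$ and $0\le t<T$. At the maximum $t>0$, $x,y\in\Omega$ and $0<|x-y|\le\ell$ (on the torus use periodicity). Let $e=(x-y)/|x-y|$ and $\xi=\phi'e$. The theorem on sums \cite[Theorem 8.3]{CIL} gives matrices $X\le Y$ with $\langle(X-Y)e,e\rangle\le2\phi''$ and
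\[
0<F(\xi,X)-F(\xi,Y)+H(x,\xi)-H(y,\xi)\le-2\mu\beta|\xi|^{1+\gamma}+2L\ell|\xi|.
\]
The right hand side is negative, a contradiction. Hence $u(x,t)-u(y,t)\le\alpha\beta|x-y|$.
\end{proof}

By comparison, the uniform distance between two solutions never exceeds the distance between their data. So solutions exist for all continuous data, by approximation. The next lemma and its proof follow the first theorem of \cite{APSS}.

\begin{lemma}\label{lem:c}
If $\Omega=\T^n$, there is a constant $c$ such that $u-ct$ is bounded for every solution $u$ with continuous initial data.
\end{lemma}

\begin{proof}
By comparison it suffices to consider $u(\cdot,0)=0$. Let $\overline m(t)$ and $\underline m(t)$ be the maximum and the minimum of $u(\cdot,t)$. Adding a constant to a solution gives a solution, so comparison shows that $\overline m$ is subadditive and $\underline m$ is superadditive. Their difference is bounded by Lemma \ref{lem:lip}. Therefore $\inf_t\overline m(t)/t$ and $\sup_t\underline m(t)/t$ have a common value $c$, and $\underline m(t)\le ct\le\overline m(t)$.
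\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:torus} and \ref{thm:dirichlet}, assuming Theorem \ref{thm:entire}]
On the torus, replace $u$ and $H$ by $u-ct$ and $H-c$. If $g$ is smooth, then in both settings $u$ is bounded and Lipschitz. Along some sequence $t_j\to\infty$, the translates $u(\cdot,\cdot+t_j)$ converge locally uniformly to a function as in Theorem \ref{thm:entire}. This limit is therefore a steady state $v$. By comparison $\|u(\cdot,t)-v\|_\infty$ is non-increasing, so it tends to zero.

If $g$ is only continuous, then $u$ is a limit of solutions with smooth data, uniformly on $\overline\Omega\times[0,\infty)$. Hence $u(\cdot,t)$ is Cauchy as $t\to\infty$, and its limit is a steady state by stability.
\end{proof}

\section{Points of fastest increase}\label{sec:increase}

Let $w$ be as in Theorem \ref{thm:entire}, with Lipschitz constant $K>0$. The function $-w$ solves \eqref{eq:main} with the Hamiltonian $-H(x,-\xi)$, so it is enough to prove that $w$ is non-increasing in $t$. In Sections \ref{sec:increase}--\ref{sec:finite} we assume that it is not. Then there is $M>0$ such that
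\[
\sigma:=\sup\{w(x,t)-w(x,s)-M(t-s):x\in\overline\Omega,\ s\le t\}>0 .
\]
By (H1) and (H2) there is $K_H>0$ such that, for $|\xi|\le K$ and $\varepsilon\ge0$,
\begin{equation}\label{eq:H}
\Big|H(x,\xi)-H\Big(y,\frac{\xi}{1+\varepsilon}\Big)\Big|\le K_H\big(|x-y|+\varepsilon|\xi|^\nu\big).
\end{equation}

Let $\HH$ be the closure of the set of time translates of $w$ under locally uniform convergence. It is a compact, translation invariant set of $K$-Lipschitz solutions. We call $(v,x,s,t)$ \emph{extremal} if $v\in\HH$, $s\le t$ and
\[
v(x,t)-v(x,s)-M(t-s)=\sigma .
\]
The left hand side never exceeds $\sigma$. Since $\sigma>0$, an extremal quadruple has $s<t$ and $x\notin\partial\Omega$.

For $v\in\HH$ and $\eta>0$, let $\overline v$ be the sup-convolution
\[
\overline v(x,t)=\sup_{(x',t')\in\overline\Omega\times\R}\Big\{v(x',t')-\frac{|x-x'|^2+|t-t'|^2}{2\eta^2}\Big\},
\]
and let $\underline v=-\overline{(-v)}$. The supremum is attained within distance $2K\eta^2$ of $(x,t)$, and both functions are within $K^2\eta^2$ of $v$. We will maximize
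\[
\Phi_\eta(v,x,t,y,s)=\overline v(x,t)-\underline v(y,s)-M(t-s)-P_\eta\big(x-y,\underline v(y,s)\big)
\]
over $v\in\HH$, $x,y\in\overline\Omega$ and $s\le t$. Here $P_\eta(z,V)$ is a smooth function on $\R^n\times\R$ with the following properties, the first two being uniform for $V$ in bounded sets:
\begin{itemize}
\item[(P1)] $P_\eta(0,V)=o(1)$ and $P_\eta(z,V)\ge(K+1)|z|-o(1)$ as $\eta\to0$;
\item[(P2)] $\partial_VP_\eta\ge c_0\eta$ for some $c_0>0$;
\item[(P3)] $P_\eta(z,V)=P_\eta(0,V)+O(|z|^4)$ as $z\to0$, and $D_zP_\eta$ is a positive multiple of $z$ for $z\ne0$.
\end{itemize}
Property (P2) is the one which favors low points.

\begin{lemma}\label{lem:max}
For small $\eta$, the function $\Phi_\eta$ attains its maximum at a point with $s=0$, and with $x\in[0,1]^n$ in the case of the torus. Any sequence of such points with $\eta\to0$ has a subsequence along which $x-y\to0$ and $(v,x,0,t)$ converges to an extremal quadruple.
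\end{lemma}

\begin{proof}
Taking $x=y$ shows that $\sup\Phi_\eta\ge\sigma-o(1)$. On the other hand (P1) gives
\[
\Phi_\eta\le v(x,t)-v(x,s)-M(t-s)-|x-y|+o(1).
\]
In particular $t-s$ and $|x-y|$ are bounded where $\Phi_\eta\geq0$. Both claims now follow from the compactness and translation invariance of $\HH$.
\end{proof}

So for small $\eta$ the points $x$ and $y$ stay away from $\partial\Omega$, we have $t>s$, and the maximum is an unconstrained local maximum in $(x,t,y,s)$. At this maximum we write
\[
\xi=D_zP_\eta,\qquad\varepsilon=\partial_VP_\eta,\qquad\xi'=\xi/(1+\varepsilon),
\]
and we let $Q$ be the quadratic form on $\R^n\times\R$ given by the Hessian of $P_\eta$. The next lemma is the theorem on sums, adapted to a penalization which depends on the unknown.

\begin{lemma}\label{lem:jets}
For small $\eta$ we have $0<|\xi|\le K$. There are symmetric matrices $X,Y$, and points $(x',t')$ and $y'$ within $2K\eta^2$ of $(x,t)$ and $y$, such that $\xi$ is in the superdifferential of $v(\cdot,t')$ at $x'$ and
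\begin{gather}
M\le F(\xi,X)+H(x',\xi),\qquad\frac M{1+\varepsilon}\ge F(\xi',Y)+H(y',\xi'),\label{eq:visc}\\
\langle Xa,a\rangle-(1+\varepsilon)\langle Yb,b\rangle\le Q(a-b,\xi'\cdot b)\quad\text{for all }a,b\in\R^n.\label{eq:matrix}
\end{gather}
\end{lemma}

\begin{proof}
The function $\overline v$ is semiconvex and $\underline v$ is semiconcave. Since $V+P_\eta(z,V)$ is smooth and has a positive derivative in $V$, the function $\underline v+P_\eta(x-y,\underline v)$ is locally semiconcave. So $\Phi_\eta$ is a sum of semiconvex functions, each of which must be differentiable at the maximum. By the implicit function theorem $\underline v$ is differentiable there too. The first order conditions read
\[
D\overline v=\xi,\qquad\overline v_t=M,\qquad D\underline v=\xi',\qquad\underline v_s=M/(1+\varepsilon).
\]

Subtract a quartic term to make the maximum strict, and apply the theorem of Alexandrov and the lemma of Jensen \cite[Appendix]{CIL}. We get a sequence of points converging to the maximum, at which $\overline v$ and $\underline v$ are twice differentiable and $D^2\Phi_\eta\le o(1)$. Along it the first derivatives converge to the values above, by semiconvexity. The Hessians of $\overline v$ and $-\underline v$ are bounded below by semiconvexity, and bounded above because $D^2\Phi_\eta\le o(1)$. Let $X$ and $Y$ be subsequential limits of the spatial Hessians of $\overline v$ and $\underline v$. Then \eqref{eq:matrix} follows from the chain rule.

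A second order expansion of $\overline v$ at a point is a superjet of $v$ at the point where the supremum defining $\overline v$ is attained, and similarly for $\underline v$. Passing to the limit gives \eqref{eq:visc} with $F^*$ and $F_*$ in place of $F$. It also gives the claim on the superdifferential, and hence $|\xi|\le K$.

It remains to exclude $\xi=0$. In that case (P3) gives $x=y$ and $Q(\cdot,0)=0$, so $X\le0\le Y$ by \eqref{eq:matrix}. Thus $F^*(0,X)\le0\le F_*(0,Y)$, and
\[
\frac{\varepsilon M}{1+\varepsilon}\le H(x',0)-H(y',0)\le4KK_H\eta^2 .
\]
For small $\eta$ this contradicts (P2).
\end{proof}

\section{The case $p=\infty$}\label{sec:infinite}

We first explain the choice of the penalization. Suppose that $u_t=M$ along a line of steepest descent, and that $H$ is constant there. Then $|u'|^\gamma u''=m$ along the line, where $m=M-H$. The quantity $u-\theta(|u'|)$, with $\theta'(k)=k^{1+\gamma}/m$, is then conserved. For $m>0$ it is the height of the bottom of the well, so it can play the role of the minimum over neighbors in \cite{APSS}. We do not know $m$ in advance, so we replace it by a function $E(k)$ which sweeps slowly through all its possible values.

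Let $m_0=M+\max\{|H(x,\xi)|:|\xi|\le K\}$, and choose $k_1\in(0,\min\{1,K\}]$ with $K_H(k_1+k_1^\nu)\le M/4$. Take a smooth function $\chi$ on $[0,\infty)$ such that
\[
0<\chi(y)\le\min\{M/4,(\gamma+\tfrac23)y\}\quad\text{for }y>0,
\]
and $\chi(y)=(\gamma+\frac23)y$ for small $y$. Define $E$ and $\theta$ for $k>0$ by
\[
kE'(k)=\chi(E(k)),\quad E(k_1)=2m_0+2,\qquad\theta'(k)=\frac{k^{1+\gamma}}{E(k)},\quad\theta(0)=0 .
\]
The function $E$ is increasing, and near zero it is a multiple of $k^{\gamma+2/3}$. Moreover
\begin{equation}\label{eq:theta}
\frac{k\theta''}{\theta'}=1+\gamma-\frac{kE'}E\ge\frac13 .
\end{equation}
Put $\tau_0=K_H(\theta'(K)+K^\nu)$. For $\Lambda>0$ let
\[
N(k)=\theta''(k)+\Lambda\theta'(k)^2,\qquad\omega(k)=\Lambda\theta'(k)^2/N(k)\in(0,1).
\]
By \eqref{eq:theta} we have $k^\gamma/N\le3E(k)$, which tends to zero with $k$. On compact subsets of $(0,\infty)$, we have $N\to\infty$ and $\omega\to1$ uniformly as $\Lambda\to\infty$. So we can fix $\Lambda$ such that
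\begin{equation}\label{eq:Lambda}
(\tau_0+1+\gamma)^2\frac{k^\gamma}{N}\le\frac M4\ \text{ on }(0,K],\qquad\omega\ge\frac12\ \text{ on }[k_1,K].
\end{equation}
Let $G(k)=e^{\Lambda\theta(|k|)}$, and let $G^*(\rho)=\sup_k(k\rho-G(k))$ be its Legendre transform. We set
\[
P_\eta(z,V)=\lambda G^*(|z|/\lambda),\qquad\text{where }\lambda=\eta e^{-\Lambda V}.
\]

\begin{lemma}\label{lem:P}
The function $P_\eta$ is smooth and satisfies {\rm(P1)--(P3)}. At a point with $z\ne0$, let $e=z/|z|$, $k=|D_zP_\eta|$ and $\varepsilon=\partial_VP_\eta$. Then $\varepsilon=\Lambda\lambda G(k)$, $|z|=\varepsilon\theta'(k)$, and for $r,d\in\R$
\begin{equation}\label{eq:Q}
Q(re,d)=\frac{(r+\varepsilon\Lambda\theta'(k)d)^2}{\varepsilon N(k)}-\varepsilon\Lambda d^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $G$ is $C^1$, strictly convex and superlinear. It is smooth away from zero, with $G'=\Lambda\theta'G$ and $G''=\Lambda NG>0$ for $k>0$. So $G^*$ is smooth away from zero, and $k=(G^*)'(\rho)$ is equivalent to $\rho=G'(k)$.

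Near zero, $\theta$ is a multiple of $|k|^{4/3}$. Writing $k=j^3$, we get $\rho=c_1je^{c_2j^4}$ with $c_1>0$, so $j$ is an odd analytic function of $\rho$. Hence $G^*$ is even and analytic near zero, with $G^*(\rho)=-1+O(\rho^4)$. This proves smoothness and (P3). Property (P1) follows from $G^*(\rho)\ge(K+1)\rho-G(K+1)$.

With $\rho=|z|/\lambda$ and $k=(G^*)'(\rho)$, differentiation gives $D_zP_\eta=ke$ and
\[
\varepsilon=\Lambda\lambda(k\rho-G^*(\rho))=\Lambda\lambda G(k)\ge\Lambda\lambda,
\]
which proves (P2). Also $|z|=\lambda G'(k)=\varepsilon\theta'(k)$. Now move $(z,V)$ with velocity $(re,d)$. Differentiating $|z|=\lambda G'(k)$ and $\varepsilon=\Lambda\lambda G(k)$ gives
\[
r=\varepsilon N\dot k-\varepsilon\Lambda\theta'd,\qquad\dot\varepsilon=\varepsilon\Lambda\theta'\dot k-\varepsilon\Lambda d .
\]
Since $Q(re,d)=\dot kr+\dot\varepsilon d$, this proves \eqref{eq:Q}.
\end{proof}

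\begin{proof}[Proof of Theorem \ref{thm:entire} in the case $p=\infty$]
Apply Lemma \ref{lem:jets}, and write $\xi=ke$ and $k'=k/(1+\varepsilon)$. Since $0<k\le K$, Lemma \ref{lem:P} shows that $\varepsilon$ lies between two positive multiples of $\eta$. The error terms below are uniform in $k\in(0,K]$ and $|\tau|\le\tau_0+1+\gamma$.

Put $m=M-H(x',\xi)$, so that $|m|\le m_0$. From \eqref{eq:visc}, \eqref{eq:H} and $|x-y|=\varepsilon\theta'(k)$ we get
\[
k^\gamma\langle Xe,e\rangle\ge m,\qquad(k')^\gamma\langle Ye,e\rangle\le m-\varepsilon M+\varepsilon K_H(\theta'(k)+k^\nu)+O(\eta^2).
\]
Use \eqref{eq:matrix} with $a=(1+\varepsilon\tau)e$ and $b=e$, and multiply it by $k^\gamma/\varepsilon$. The left hand side becomes
\[
\varepsilon^{-1}\Big((1+\varepsilon\tau)^2k^\gamma\langle Xe,e\rangle-(1+\varepsilon)^{1+\gamma}(k')^\gamma\langle Ye,e\rangle\Big),
\]
which is at least
\[
(2\tau-1-\gamma)m+M-K_H(\theta'(k)+k^\nu)+O(\eta).
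\]
By \eqref{eq:Q} with $r=\varepsilon\tau$ and $d=k'$, the right hand side becomes
\[
\frac{k^\gamma}N\Big(\tau^2+2\tau\Lambda\theta'k'-\Lambda\theta''(k')^2\Big).
\]
The definition of $\theta$ and \eqref{eq:theta} give
\[
\frac{\Lambda k^{1+\gamma}\theta'}N=\omega E,\qquad\frac{\Lambda k^{2+\gamma}\theta''}N=\omega\big((1+\gamma)E-kE'\big).
\]
Both quantities are bounded on $(0,K]$, so replacing $k'$ by $k$ costs only $O(\eta)$. Using $0\le\omega kE'\le M/4$ and \eqref{eq:Lambda}, we arrive at
\begin{equation}\label{eq:key}
\frac M2+(2\tau-1-\gamma)\big(m-\omega(k)E(k)\big)\le K_H(\theta'(k)+k^\nu)+O(\eta).
\end{equation}

If $k\le k_1$, take $\tau=(1+\gamma)/2$. Since $\theta'(k)\le\theta'(k_1)\le k_1$, inequality \eqref{eq:key} gives $M/2\le M/4+O(\eta)$.

If $k>k_1$, then $m-\omega E\le m_0-(m_0+1)=-1$. Taking $\tau=-\tau_0$ gives $M/2+2\tau_0\le\tau_0+O(\eta)$.

Both conclusions are false for small $\eta$.
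\end{proof}

\section{The case $p<\infty$}\label{sec:finite}

For finite $p$ the equation is uniformly parabolic where the gradient does not vanish. We will show that a point of fastest increase with non-zero gradient exists, and that it behaves like a vertex with a loop. We need the following result, due to Attouchi and Parviainen \cite{AP} for $\gamma=0$ and to Attouchi \cite{A} for $\gamma>0$.

\begin{theorem}[\cite{AP,A}]\label{thm:reg}
Let $1<p<\infty$ and $\gamma\ge0$. Let $f$ be bounded and continuous on a cylinder, and let $u$ be a bounded solution of $u_t=F(Du,D^2u)+f(x,t)$ there. Then $u$ and $Du$ are H\"older continuous on compact subsets. The exponent and the norms depend only on $n$, $p$, $\gamma$, the two sets, and bounds for $|u|$ and $|f|$.
\end{theorem}

\begin{lemma}\label{lem:reg}
For each compact set $\Omega'\subset\Omega$, the gradients $Dv$, $v\in\HH$, exist and are uniformly H\"older continuous on $\Omega'\times\R$.
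\end{lemma}

\begin{proof}
Replace $H(x,\xi)$ by $H(x,\pi(\xi))$, where $\pi$ is the projection onto the ball of radius $K$. Then $H$ is bounded and satisfies (H1), and each $v\in\HH$ is still a solution. By translation invariance it suffices to obtain estimates for $1\le t\le2$.

Let $\rho_j$ be standard mollifiers on $\R^n$. Define $v_j=v$ for $t\le0$, and for $0<t<3$ let $v_j$ solve
\[
\partial_tv_j=F(Dv_j,D^2v_j)+H\big(x,(D\rho_j*v_j)(x,t-1/j)\big),
\]
with $v_j=v$ on the parabolic boundary. In the convolution, $v_j$ is extended by zero outside $\Omega$. Because of the delay, $v_j$ can be constructed on successive time intervals of length $1/j$, each time with a given continuous source.

The sources are bounded by $\sup|H|$. So the barriers from Lemma \ref{lem:lip}, applied to smooth approximations of $v(\cdot,0)$, show that the $v_j$ exist, are uniformly bounded, and are equicontinuous at the parabolic boundary. Theorem \ref{thm:reg} gives interior H\"older bounds for $v_j$ and $Dv_j$, independent of $j$ and $v$. A subsequence therefore converges uniformly, with gradients converging locally uniformly. By stability the limit solves \eqref{eq:main}, and by comparison it equals $v$.
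\end{proof}

\begin{lemma}\label{lem:nonzero}
There is an extremal quadruple $(v,x,s,t)$ with $Dv(x,t)\ne0$.
\end{lemma}

\begin{proof}
Take $P_\eta(z,V)=\eta V+|z|^4/(4\eta^3)$, which satisfies (P1)--(P3). Apply Lemma \ref{lem:jets} and put $k=|\xi|$. Then
\[
\varepsilon=\eta,\qquad|x-y|=\eta k^{1/3},\qquad Q(a,d)\le3\eta^{-1}k^{2/3}|a|^2 .
\]
Choosing $a=(1+\eta)^{(1+\gamma)/2}b$ in \eqref{eq:matrix} gives
\[
(1+\eta)^{1+\gamma}X-(1+\eta)Y\le C\eta k^{2/3}I .
\]
The map $F(\xi,\cdot)$ is linear and monotone, and $F(\xi,Y)=(1+\eta)^\gamma F(\xi',Y)$. Hence $F(\xi,X)-F(\xi',Y)\le C\eta k^{\gamma+2/3}$. Subtract the two inequalities in \eqref{eq:visc}, use \eqref{eq:H} and divide by $\eta$ to get
\[
\frac M{1+\eta}\le Ck^{\gamma+2/3}+K_H\big(k^{1/3}+k^\nu+4K\eta\big).
\]
So $|Dv(x',t')|=k$ is bounded below by a positive constant as $\eta\to0$. The claim follows from Lemmas \ref{lem:max} and \ref{lem:reg}.
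\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire} in the case $p<\infty$]
Let $(v,x_0,s_0,s_0+h)$ be the quadruple from Lemma \ref{lem:nonzero}, and let $\xi_0=Dv(x_0,s_0+h)\ne0$. The function
\[
Z(x,s)=v(x,s+h)-v(x,s)
\]
has maximum $\sigma+Mh$, and it attains this value exactly when $(v,x,s,s+h)$ is extremal. At such points $Dv(x,s)=Dv(x,s+h)$. So the closed set
\[
S=\{s:Z(x_0,s)=\sigma+Mh,\ Dv(x_0,s)=\xi_0\}
\]
contains $s_0$.

Fix $s_1\in S$. Near $(x_0,s_1)$ and near $(x_0,s_1+h)$, the gradient of $v$ is close to $\xi_0$. There $v$ is a viscosity solution of a linear, uniformly parabolic equation whose coefficients $|Dv|^\gamma A(Dv)$ and source $H(x,Dv)$ are H\"older continuous. On a small cylinder this equation has a classical solution with the same boundary values \cite[Chapter V]{Li}, and by comparison it equals $v$. So $v$ is a classical solution near both points.

Both $F$ and $H$ are Lipschitz in $\xi$ near $\xi_0$. Therefore, near $(x_0,s_1)$, the function $Z$ solves a uniformly parabolic equation $Z_s=\tr(\mathsf aD^2Z)+\mathsf b\cdot DZ$ with bounded coefficients. By the strong maximum principle, $Z=\sigma+Mh$ on $B\times(s_1-r,s_1]$ for some $r>0$ and some ball $B$ around $x_0$.

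For $(x,s)$ in this cylinder, the quadruple $(v,x,s,s+h)$ is extremal. In particular the function
\[
s'\mapsto v(x,s+h)-v(x,s')-M(s+h-s')
\]
has a local maximum at $s'=s$, so $v_t(x,s)=M$. Thus $v(x,s)=v(x,s_1)-M(s_1-s)$ on the cylinder, and $Dv$ does not depend on time there. It follows that $(s_1-r,s_1]\subset S$.

Since $S$ is closed, it contains $(-\infty,s_0]$, and $v_t(x_0,s)=M$ for all $s\le s_0$. So $v(x_0,s)\to-\infty$ as $s\to-\infty$, which contradicts the boundedness of $v$.
\end{proof}

\section{Uniqueness and sharpness discussion}\label{sec:discussion}

The limits in our theorems are not determined by the equation. For the Dirichlet problem this is known for \eqref{eq:model} (see \cite{BLS}), and for the infinity Laplacian with a sign-changing source (see \cite[Section 5.3]{PSSW}). Here is an explicit example on the torus.

\begin{example}
Let $\gamma=2$, and put $\kappa=p-1$ if $p<\infty$ and $\kappa=1$ if $p=\infty$. Let $H(x,\xi)=\kappa\pi\sin(4\pi x_1)\,\xi_1$. A function of $x_1$ alone is a steady state if
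\[
(v')^2v''+\pi\sin(4\pi x_1)\,v'=0 .
\]
Both $v=0$ and $v=(\sin(2\pi x_1)-1)/(2\pi)$ solve this equation. They are ordered and they touch, but they do not coincide. So the strong maximum principle fails for differences of solutions, and steady states are not unique up to additive constants.
\end{example}

\begin{example}\label{ex:one}
For $p=1$ the operator $\Delta_1^N=\Delta-\Delta_\infty^N$ diffuses only along level sets, and it vanishes on functions of one variable. So $u=\sin(2\pi(x_1+t))$ solves \eqref{eq:main} on $\T^n$ with $H=\xi_1$, and it does not converge. Diffusion in the direction of the gradient therefore cannot be dispensed with, while the case $p=\infty$ shows that no other diffusion is needed.
\end{example}

Example \ref{ex:one} does not exclude convergence for $p=1$ and particular Hamiltonians. The case $\gamma=0$, $H=|\xi|+f(x)$ is the crystal growth model studied by Giga, Mitake and Tran \cite{GMT}, and our argument does not decide it. We have also not treated the singular range $\gamma<0$, nor the Dirichlet problem without (H3), where the boundary condition may be lost (see \cite{AB}).

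\end{document}
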